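\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\begin{document}

\title{Perfectoid Nullstellensatz for one, two and three equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
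For all $m$ and $n$ we determine the perfectoid fields over which the Nullstellensatz, weak or strong, holds for systems of $m$ equations in $n$ perfectoid variables. When $n\geq 2$ the answers for $m=1$, $m=2$ and $m\geq 3$ are all different. Over $\bbC_p$ the Nullstellensatz holds for complete intersections, and fails for two equations in two variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hilbert's Nullstellensatz is a statement about finite systems of equations. If polynomials $f_1,\dots,f_m$ over an algebraically closed field generate a proper ideal, then they have a common zero. In its strong form it says that such zeros are dense in the scheme that the $f_i$ define. Both forms remain true for Tate algebras \cite[\S 7.1.2]{BGR}, and the number of equations plays no role.

Let $C$ be a perfectoid field of residue characteristic $p$, with valuation ring $O_C$, residue field $k$ and a pseudouniformizer $\varpi$. Put
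\[R_n=C\langle x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}\rangle,\]
and let $\bbB^n=\bbB^n_C$ be its Berkovich spectrum. We write $C(z)$ for the completed residue field at $z\in\bbB^n$ and $k(z)$ for the residue field of $C(z)$. The point $z$ is \emph{classical} if $C(z)=C$. The zero set $V(I)\subseteq\bbB^n$ of an ideal is nonempty exactly when $I\neq R_n$.

\begin{definition}
Let $1\leq m\leq\infty$. The pair $(C,R_n)$ satisfies the \emph{Nullstellensatz for $m$ equations} if $V(I)$ contains a classical point for every proper ideal $I$ generated by $m$ elements. It satisfies the \emph{strong Nullstellensatz for $m$ equations} if the classical points are dense in every such $V(I)$. When $m=\infty$ we allow all proper ideals.
\end{definition}

In characteristic $p$, the strong form implies that a function vanishing at the classical zeros of $I$ lies in the closure of $\sqrt I$; see Lemma \ref{quotientnorm}.

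The case $m=\infty$ is Gleason's notion of a \emph{Nullstellensatz pair}. He proved that $(C,R_n)$ is such a pair if $C$ is algebraically closed and spherically complete, $k$ is uncountable and $|C^\times|=\bbR_{>0}$ \cite[Theorem 1.9]{Gle}. He also proved that the last condition is necessary for $n\geq2$, and that algebraic closedness suffices for $n=1$ \cite[Theorem 1.6, Proposition 1.8]{Gle}. Dine and Garzella \cite{DG} generalized his counterexample and constrained the value groups and residue fields of the quotient fields of $R_n$. The counterexamples in these papers are maximal ideals. Since $R_n$ is not noetherian, they do not show that a finite system can fail to have a solution.

\begin{question}
Given $m$ and $n$, for which $C$ does $(C,R_n)$ satisfy the Nullstellensatz for $m$ equations?
\end{question}

We answer this completely. Consider the following increasingly strong conditions.
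\begin{enumerate}
\item[(H1)] $C$ is algebraically closed.
\item[(H2)] $C$ is algebraically closed and spherically complete, $k$ is uncountable, and $|C^\times|$ meets every Cantor subset of $\bbR_{>0}$.
\item[(H3)] $C$ is algebraically closed and spherically complete, $k$ is uncountable, and $|C^\times|=\bbR_{>0}$.
\end{enumerate}

\begin{theorem}\label{main}
Let $n\geq1$ and $1\leq m\leq\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(C,R_n)$ satisfies the Nullstellensatz for $m$ equations.
\item[(b)] $(C,R_n)$ satisfies the strong Nullstellensatz for $m$ equations.
\item[(c)] $C$ satisfies
\[\begin{cases}
\mathrm{(H1)}&\text{if $n=1$ or $m=1$},\\
\mathrm{(H2)}&\text{if $n\geq2$ and $m=2$},\\
\mathrm{(H3)}&\text{if $n\geq2$ and $m\geq3$}.
\end{cases}\]
\end{enumerate}
\end{theorem}

\begin{remark}
The case $m=\infty$ answers \cite[Question 1.5]{Gle}. Of the two expectations in \cite[Remark 1.10]{Gle}, one is confirmed and one is not: spherical completeness is necessary, and so is the uncountability of $k$. Two equations already force both.
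\end{remark}

\begin{example}\label{exampleCp}
Over $\bbC_p^\flat$, set $f_0=\varpi$, $f_1=y$ and
\[f_{j+1}=f_{j-1}-\varpi^{p^{j-1}-1}\bigl((x^{p^j}-x)f_j\bigr)^{1/p^j}\qquad(j\geq1).\]
By Proposition \ref{countable}, the functions $f=\lim f_{2j}$ and $g=\lim f_{2j+1}$ generate a proper ideal and have no classical common zero. The same holds for $f^\sharp,g^\sharp\in\bbC_p\langle x^{1/p^\infty},y^{1/p^\infty}\rangle$.
\end{example}

\begin{example}
Conditions (H2) and (H3) agree if $|C^\times|$ is Lebesgue measurable, because a proper measurable subgroup of $\bbR$ is null. In general they differ. As in Bernstein's construction, list the Cantor subsets of $\bbR$ as $(E_\alpha)_{\alpha<2^{\aleph_0}}$ and choose $\gamma_\alpha\in E_\alpha$ outside the $\bbQ$-span of $1$ and the earlier $\gamma_\beta$. The $\bbQ$-span $\Gamma$ of the $\gamma_\alpha$ meets every Cantor set and does not contain $1$. For $k$ uncountable and algebraically closed of characteristic $p$, the Hahn field $k((t^\Gamma))$ satisfies (H2) but not (H3).
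\end{example}

The positive half of Theorem \ref{main} comes from a more general statement. What matters is by how much the dimension of the zero set exceeds $n-m$.

\begin{definition}
Let $Z\subseteq\bbB^n_C$ be compact. For a complete algebraically closed extension $C'/C$ with residue field $k'$, let $Z_{C'}$ be the preimage of $Z$ in $\bbB^n_{C'}$. We let $\dim Z$ be the supremum of $\trdeg(k(z)/k')$ over all $C'$ and all $z\in Z_{C'}$.
\end{definition}

\begin{theorem}\label{excess}
The classical points are dense in $Z\subseteq\bbB^n$ in each of the following cases.
\begin{enumerate}
\item $C$ satisfies \textup{(H1)}, $Z=V(f_1,\dots,f_m)$ and $\dim Z\leq n-m$.
\item $C$ satisfies \textup{(H2)}, $Z=V(f_1,\dots,f_m)$ and $\dim Z\leq n-m+1$.
\item $C$ satisfies \textup{(H3)} and $Z=V(I)$ for any ideal $I$.
\end{enumerate}
\end{theorem}

Part (1) is a Nullstellensatz for complete intersections which applies to $\bbC_p$. Part (3) is essentially Gleason's theorem, from which it follows by the Rabinowitsch trick. We include it because our proof of (2) gives it too.

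Here is an outline of the proofs. A Noether normalization maps $Z$ to a ball with totally disconnected fibers. In case (1), a finite flat approximation of this map lets us lift classical points. In case (2) the essential fact is a conservation law: the geometric mean of $|u|$ over the zeros of $n$ functions in $n$ variables is unchanged by small perturbations. It prevents a compact open part of the zero set from lying over a single Type III point. It does not prevent it from lying over a Cantor set of them, and this is the origin of (H2).

The counterexamples with two equations are limits of systems in which each equation is alternately corrected by a high $p$-power root of the other. This is reminiscent of Forn\ae ss's use of sequences of polynomial automorphisms \cite{For}. The use of high $p$-power roots to control norms comes from \cite[\S4]{Gle}. For three equations we combine Gleason's Type III point with an analogue of Kronecker's theorem: every set $V(I)\subseteq\bbB^n$ can be defined by $n+1$ equations.

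\section{Preparations}

Throughout, $q$ and its variants denote powers of $p$, and $\|\cdot\|$ is the Gauss norm.

\subsection{Tilting and approximation}\label{tilting}
We use the following consequences of \cite[Theorems 3.7, 5.2, 6.3, Corollary 6.7]{Sch}. Tilting identifies $\bbB^n_C$ with $\bbB^n_{C^\flat}$, compatibly with extension of the base field. It satisfies $|g^\sharp(z)|=|g(z)|$ and $C(z)^\flat=C^\flat(z)$, so it preserves classical points, the fields $k(z)$ and dimension. Continuous $C^\flat$-automorphisms of $R_n^\flat$ induce automorphisms of $R_n$. We call these \emph{changes of coordinates}.

Each condition in (H1)--(H3) holds for $C$ if and only if it holds for $C^\flat$. For spherical completeness, note that the radii of a chain of discs with empty intersection have a positive limit. After dropping some discs and rescaling, the chain is detected in $O_C/\varpi\cong O_{C^\flat}/\varpi^\flat$, for suitable $\varpi$ and $\varpi^\flat$.

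In characteristic $p$, the space $\bbB^n$ is homeomorphic to the usual Berkovich polydisc with coordinates $x_i^{1/q}$, for every $q$. We call $q$ the \emph{level}. In particular $\trdeg(k(z)/k)\leq n$ for all $z$. Unless stated otherwise, \emph{coordinates, polynomials and affinoid domains are taken over $C^\flat$}, and affinoid domains are strict. A \emph{perfect polynomial} is a polynomial at some level. Laurent domains defined by polynomials form a basis of compact neighborhoods at each point.

For given $f_1,\dots,f_m\in R_n$ and $\ve\in|C^\times|$, write $Z_\ve=\{\max_i|f_i|\leq\ve\}$.

\begin{lemma}\label{approx}
There are $m$-tuples $G_\ve=(G_{\ve,i})$ of perfect polynomials such that, at every point of $\bbB^n$ and for all $\delta\leq\ve$,
\[\max(|G_{\ve,i}|,\ve)=\max(|f_i|,\ve),\qquad |G_{\delta,i}-G_{\ve,i}|<\max(|G_{\ve,i}|,\ve).\]
\end{lemma}
\begin{proof}
In a valued field write $a\sim_\ve b$ if $|a-b|<\max(|a|,\ve)$. This is an equivalence relation preserving $\max(|\cdot|,\ve)$, and it is implied by $\sim_\delta$. In $C(z)^\flat$ we have $a\sim_\ve b$ if and only if $a^\sharp\sim_\ve b^\sharp$: divide by an element of absolute value $\max(|a|,\ve)$ and use that $\sharp$ induces an isomorphism of residue fields. By the approximation lemma \cite[Corollary 6.7(i)]{Sch} there is $g\in R_n^\flat$ with $f_i\sim_\ve g^\sharp$ at every point. Take for $G_{\ve,i}$ a perfect polynomial with $\|G_{\ve,i}-g\|<\ve$.
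\end{proof}

\begin{lemma}\label{quotientnorm}
Suppose that $C$ has characteristic $p$, and let $J\subseteq R_n$ be a closed ideal on which Frobenius is bijective. Then the quotient norm on $R_n/J$ is the supremum norm on $V(J)$.
\end{lemma}
\begin{proof}
The quotient norm satisfies $\|a^p\|=\|a\|^p$. It is therefore the spectral radius, which is the maximum over the spectrum \cite[Theorem 1.3.1]{Ber}.
\end{proof}

The Banach space $R_n$ has a countable subset with dense span, and this passes to closed subspaces \cite[\S10]{NFA}. Hence every $V(I)$ is the zero set of countably many elements of the closure of $I$. In particular it is a $G_\delta$ set.

\subsection{Finite maps}
In the rest of this section $C$ is algebraically closed. We write $\bbB^m(\ve)$ for the polydisc of radius $\ve$.

\begin{lemma}\label{finite}
Give $\bbB^{d+m}$ coordinates $s=(s_1,\dots,s_d)$ and $y=(y_1,\dots,y_m)$. Let $\Delta\subseteq\bbB^d$ be a connected affinoid domain, let $G_1,\dots,G_m$ be polynomials, let $\ve\in|C^\times|$, and let $U$ be a nonempty open and closed subset of $\{s\in\Delta,\ \max|G_i|\leq\ve\}$. Suppose that for each $j$ there is $P_j\in O_{C^\flat}[s][y_j]$, monic in $y_j$, with $|P_j|<1$ on $U$. Then the map of ordinary affinoid spaces
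\[(s,G)\colon U\to\Delta\times\bbB^m(\ve)\]
is finite, flat and surjective.
\end{lemma}
\begin{proof}
We may assume $C=C^\flat$. Let $A$ be the ring of the target. The map $A\langle y\rangle\to\mathcal O(U)$ is surjective, so the image of $A^\circ\langle y\rangle$ is open. As $P_j$ is topologically nilpotent in $\mathcal O(U)$, there are relations $P_j^l=\varpi Q_j$ with $Q_j\in A^\circ\langle y\rangle$. Repeated division by the monic polynomials $P_j^l$ shows that finitely many monomials generate $\mathcal O(U)$ over $A$. Both rings are regular and all their maximal ideals have height $d+m$, so the finite map is flat. It is surjective because the target is connected.
\end{proof}

\subsection{Spherically complete fields}
We use the classification of points of the Berkovich line $\bbA^1$ \cite[\S1.4.4]{Ber}, and write $\eta_{a,r}$ for the point attached to the closed disc $D(a,r)$.

\begin{lemma}\label{line}
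Let $T\subseteq\bbB^n$ be a nonempty compact $G_\delta$ set and $u$ a polynomial. Under \textup{(H3)}, the image $u(T)\subseteq\bbA^1$ contains a classical point. Under \textup{(H2)}, it either contains a classical point or is a countable set of Type III points.
\end{lemma}
\begin{proof}
Write $T$ as a decreasing intersection of finite unions $T_j$ of Laurent domains. By compactness $u(T)=\bigcap u(T_j)$. By quantifier elimination for algebraically closed valued fields (see \cite[\S2]{Duc}), each $u(T_j)$ is a finite Boolean combination of sets $\{|P|\leq|Q|\}$ with $P,Q\in C^\flat[t]$. Factoring these polynomials gives a countable set $S\subseteq C^\flat$ such that membership of a point in $u(T)$ depends only on the numbers $|t-s|$ for $s\in S$.

Suppose that $u(T)$ has no classical point. By spherical completeness each of its points is some $\eta_{a,r}$ with $r>0$. If $r\in|C^\times|$, one of the uncountably many residue classes of $D(a,r)$ misses $S$, and its classical points lie in $u(T)$. Hence $r\notin|C^\times|$. If $D(a,r)$ misses $S$, then $a\in u(T)$. Hence we may take $a\in S$.

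For each $a\in S$, the set $\{r:\eta_{a,r}\in u(T)\}$ is thus a compact subset of $\bbR_{>0}\setminus|C^\times|$. It is empty under (H3). It is countable under (H2), since an uncountable compact set of reals contains a Cantor set.
\end{proof}

\subsection{Noether normalization}
Let $\pi\colon\bbB^n\to\bbB^d$ be the projection to the first $d$ coordinates.

\begin{definition}\label{integral}
A compact set $Z\subseteq\bbB^n$ is \emph{integral over $\bbB^d$} if for every $z\in Z$:
\begin{enumerate}
\item[(i)] $C^\flat(\pi(z))$ and $C^\flat(z)$ have the same completed algebraic closure;
\item[(ii)] the residue classes $\tilde x_1,\dots,\tilde x_n\in k(z)$ are integral over $k[\tilde x_1,\dots,\tilde x_d]$.
\end{enumerate}
\end{definition}

By (i), the points of $Z$ over a classical point are classical. Also, the fiber of $Z$ over any $\xi\in\bbB^d$ is totally disconnected. Indeed, each polynomial over $C^\flat(\xi)$ maps it into the totally disconnected set of Type I points of the line over $C^\flat(\xi)$.

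By (ii), each point of $Z$ satisfies $|P_j|<1$ for some monic $P_j\in O_{C^\flat}[x_1,\dots,x_d][x_j]$, for each $j>d$. By compactness, a finite product of such polynomials works on all of $Z$.

\begin{proposition}\label{noether}
If $Z\subseteq\bbB^n$ is compact and $\dim Z\leq d\leq n$, then after a change of coordinates $Z$ is integral over $\bbB^d$.
\end{proposition}

The proof is a category argument, like Hurewicz's construction of maps with zero-dimensional fibers. It uses the fact that a nonclassical point becomes a disc after base change, as in \cite[\S II.1]{FS}.

\begin{proof}
We may assume $C=C^\flat$. Taking the image under a projection commutes with base extension, so it does not increase dimension. Conditions (i) and (ii) are transitive, and are unaffected by changes of coordinates on the base. It therefore suffices to treat $d=n-1$.

Every $z\in Z$ satisfies $|P(z)|<1$ for some polynomial $P$ of norm $1$. Taking a finite product, we find one $P$ for all of $Z$. After a Nagata substitution $x_i\mapsto x_i+x_n^{l_i}$ for $i<n$, the reduction of $P$ is monic in $x_n$ up to a scalar. This gives (ii). Condition (ii) persists in the coordinates $x_i'=x_i+\phi_i(x_n)$, for every $\phi$ in the complete metric space $\mathcal F=(\varpi R_1^\circ)^{n-1}$. We choose $\phi$ so that (i) holds.

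For $a\in\bbB^n$ with coordinates $a_i\in C(a)$, and $0\neq\lambda\in O_C$, let $b(\phi,a,\lambda)\in\bbB^n$ be the pullback of the Gauss norm of $C(a)\langle\tau^{1/p^\infty}\rangle$ under
\begin{equation}\label{curve}
x_n=a_n+\lambda\tau,\qquad x_i=a_i+\phi_i(a_n)-\phi_i(a_n+\lambda\tau)\quad(i<n).
\end{equation}
It is continuous in $(\phi,a)$. Indeed, substituting \eqref{curve} into a polynomial gives an element of $R_n\langle\tau^{1/p^\infty}\rangle$ depending continuously on $\phi$, and we take the largest absolute value at $a$ of its coefficients. As $\bbB^n$ is compact, the sets
\[\mathcal F_l=\{\phi:\text{for each $l'\geq l$ there is $a$ with }b(\phi,a,\varpi^{l'})\in Z\}\]
are closed.

Suppose that (i) fails at $a\in Z$ for the projection $(x'_1,\dots,x'_{n-1})$. Then $a_n$ has positive distance from the completed algebraic closure $C'$ of $C(x_1'(a),\dots,x_{n-1}'(a))$. Along \eqref{curve} the $x_i'$ are constant, so a polynomial in $x',x_n$ becomes a constant times a product of factors $x_n-c$ with $c\in C'$. Hence $b(\phi,a,\lambda)=a$ for all small $\lambda$, and $\phi\in\bigcup\mathcal F_l$. By Baire's theorem it remains to prove that each $\mathcal F_l$ has empty interior.

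Suppose that $\mathcal F_l$ contains the closed ball of radius $|\delta|\leq|\varpi|$ around $\phi$, with $\delta\in C^\times$. Approximating the $\phi_i$ by perfect polynomials, we find $\lambda=\varpi^{l'}$ with $l'\geq l$ and $\|\phi_i(x+\lambda\tau)-\phi_i(x)\|<|\delta|/2$ for all $i$. Put $\phi_i^{(q)}=\phi_i-\delta x_n^{1/q^i}$, and choose $a^{(q)}$ with $b^{(q)}=b(\phi^{(q)},a^{(q)},\lambda)\in Z$. For large $q$, the substitution \eqref{curve} reads
\[x_n=a_n^{(q)}+\lambda\tau,\qquad x_i=a_i^{(q)}+\delta\lambda^{1/q^i}\bigl(\tau^{1/q^i}+\text{an element of norm}<1\bigr).\]
Let $P$ be a polynomial and write $P(x+h)=\sum_\alpha P_\alpha(x)h^\alpha$. When $q>\deg P$, the exponents $\alpha_n+\sum_{i<n}\alpha_i/q^i$ that occur are distinct. Thus
\[|P(b^{(q)})|=\max_\alpha|P_\alpha(a^{(q)})|\,|\lambda|^{\alpha_n}\prod_{i<n}|\delta\lambda^{1/q^i}|^{\alpha_i}.\]
Let $(a,b)\in\bbB^n\times Z$ be a cluster point of $(a^{(q)},b^{(q)})$ as $q\to\infty$. Then
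\[|P(b)|=\max_\alpha|P_\alpha(a)|\,|\lambda|^{\alpha_n}|\delta|^{\alpha_1+\dots+\alpha_{n-1}}\]
for all $P$. So $b$ is the image of the Gauss point of an $n$-dimensional polydisc over an extension of $C$. This contradicts $\dim Z<n$.
\end{proof}

\begin{lemma}\label{hypersurface}
If $0\neq f\in R_n$, then $\dim V(f)\leq n-1$.
\end{lemma}
\begin{proof}
Suppose otherwise. After extending $C$, there is $z\in V(f)$ with $\trdeg(k(z)/k)=n$. Scale $f$ to have norm $1$, and make a Nagata substitution in the tilt, so that a power of the reduction of $f$ is monic in $x_n$ up to a scalar. Let $C'$ be a completed algebraic closure of the completed residue field of the image of $z$ in $\bbB^{n-1}$. Then $f$ restricts to a nonzero function on the geometric fiber $\bbB^1_{C'}$. A lift of $z$ to this fiber has Type II, by comparison of transcendence degrees. After a change of coordinate it is the norm $\sum c_\alpha x^\alpha\mapsto\max|c_\alpha|r^\alpha$ with $r>0$, at which no nonzero function vanishes.
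\end{proof}

\section{Results}

We prove Theorem \ref{excess} and deduce the positive half of Theorem \ref{main}. In this section $C$ is algebraically closed.

\begin{proof}[Proof of Theorem \ref{excess}(1)]
Let $W\subseteq\bbB^n$ be an open neighborhood of $z\in Z$. By Proposition \ref{noether} we may assume that $Z$ is integral over $\bbB^d$ with $d=n-m$. Shrink $W$ so that the monic polynomials $P_j$ introduced after Definition \ref{integral} satisfy $|P_j|<1$ on $W$.

The fiber of $Z$ through $z$ is compact and totally disconnected. It is therefore covered by two disjoint open sets $W_1,W_2\subseteq\bbB^n$ with $z\in W_1\subseteq W$. By compactness there are a connected affinoid neighborhood $\Delta$ of $\pi(z)$ and $\ve\in|C^\times|$ with $\pi^{-1}(\Delta)\cap Z_\ve\subseteq W_1\cup W_2$. Put $U=\pi^{-1}(\Delta)\cap Z_\ve\cap W_1$, and fix a classical point $c\in\Delta$.

For $\delta\leq\ve$, Lemma \ref{approx} gives $Z_\ve=\{\max_i|G_{\delta,i}|\leq\ve\}$. By Lemma \ref{finite}, applied at a sufficiently high level, $U$ has a point over $c$ at which $G_\delta=0$. This point lies in $Z_\delta$. So the nested compact sets $U\cap\pi^{-1}(c)\cap Z_\delta$ are nonempty. Their intersection consists of classical points of $Z\cap W$.
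\end{proof}

The next lemma is the conservation law mentioned in the introduction.

\begin{lemma}\label{mean}
Let $Z\subseteq\bbB^n$ be the zero set of at most $n$ elements of $R_n$, and let $T$ be a nonempty compact open subset of $Z$. Suppose that at every point of $T$ the residue classes of the coordinates lie in $k$. If a polynomial $u$ has constant absolute value $r>0$ on $T$, then $r\in|C^\times|$.
\end{lemma}
\begin{proof}
Adding zero equations, write $Z=V(f_1,\dots,f_n)$. By compactness there are monic $P_j\in O_{C^\flat}[x_j]$ with $|P_j|<1$ on $T$. Choose disjoint open sets $W_1\supseteq T$ and $W_2\supseteq Z\setminus T$ such that $u\neq0$ and all $|P_j|<1$ on $W_1$. Fix $\ve$ with $Z_\ve\subseteq W_1\cup W_2$, and put $U=Z_\ve\cap W_1$.

Let $\delta\leq\ve$ and $H=G_\ve+\tau(G_\delta-G_\ve)$, where $\tau$ is a coordinate on $\bbB^1$. By Lemma \ref{approx} we have $\{\max_i|H_i|\leq\ve\}=\bbB^1\times Z_\ve$. By Lemma \ref{finite}, at a sufficiently high level in $x$ the map
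\[(\tau,H)\colon\bbB^1\times U\to\bbB^1\times\bbB^n(\ve)\]
is finite and flat, of some degree $D>0$. The norm of $u$ along it is a unit on a polydisc. It therefore has constant absolute value $r_0^D$, with $r_0\in|C^\times|$.

Evaluating at $(0,0)$ shows that $r_0$ is the geometric mean of $|u|$ over the zeros of $G_\ve$ in $U$, counted with multiplicity. Raising the level from $q$ to $q'$ multiplies all multiplicities by $(q'/q)^n$. Hence $r_0$ depends neither on the level nor on $\delta$. Evaluating at $(1,0)$ shows that $r_0$ is also a geometric mean of values of $|u|$ on $U\cap Z_\delta$. These compact sets decrease to $T$ as $\delta\to0$, so $r_0=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{excess}(2) and (3)]
Let $W$ be an open set meeting $Z$. Put $d=n-m+1$ in case (2) and $d=n$ in case (3). By Proposition \ref{noether} we may assume that $Z$ is integral over $\bbB^d$. Choose an irreducible closed algebraic subvariety $Y\subseteq\bbA^d_{C^\flat}$ of minimal dimension such that
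\[Z'=Z\cap W\cap\pi^{-1}(Y^{\mathrm{an}})\]
is nonempty. If $\dim Y=0$, then $Z'$ consists of classical points and we are done. We assume $\dim Y\geq1$ and derive a contradiction.

By minimality, a polynomial in $x_1,\dots,x_d$ which is not identically zero on $Y$ has no zero on $Z'$. The local ring of $\bbA^d$ at the generic point of $Y$ is regular. So there are $l=d-\dim Y$ polynomials $g_1,\dots,g_l$ which define $Y$ outside a hypersurface not containing $Y$. Removing the preimage of this hypersurface from $W$ does not change $Z'$. We then have
\[Z'=Z''\cap W,\qquad\text{where }Z''=Z\cap V(g_1^\sharp,\dots,g_l^\sharp).\]
Choose $z\in Z'$ and a Laurent neighborhood $\Delta\subseteq W$ of $z$. Then $T_0=Z''\cap\Delta$ is a nonempty compact $G_\delta$ set. If $u\in C^\flat[x_1,\dots,x_d]$ is nonconstant on $Y$, then no $u-c$ vanishes anywhere on $Z'$, so $u(T_0)$ has no classical point. In case (3) this contradicts Lemma \ref{line}.

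In case (2), that lemma says that each such $u(T_0)$ is a countable set of Type III points. Thus for every $u\in C^\flat[x_1,\dots,x_d]$ the function $|u|$ is constant on connected subsets of $T_0$. These subsets therefore lie in fibers of $\pi$, and $T_0$ is totally disconnected. It follows that $z$ has a compact open neighborhood $T$ in $Z''$ with $T\subseteq T_0$.

Choose $i\leq d$ such that $x_i$ is nonconstant on $Y$. The countable compact set $x_i(T)$ has an isolated point $\eta_{a,r}$, and $r\notin|C^\times|$. Replace $T$ by the part of $T$ over this point. It is still compact and open in $Z''$, and $|x_i-a|=r$ on it.

On $T$, each of $x_1,\dots,x_d$ takes values of Type I or III, so its residue class lies in $k$. By Definition \ref{integral}(ii) the same holds for all the coordinates. Finally, $Z''$ is defined by $m+l=n+1-\dim Y\leq n$ equations. Lemma \ref{mean} gives $r\in|C^\times|$, a contradiction.
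\end{proof}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(a)} in Theorem \ref{main}]
The second implication is clear. Classical points are dense in $\bbB^n$, so for the first we may assume $I\neq0$. Then $\dim V(I)\leq n-1$ by Lemma \ref{hypersurface}. If $n=1$, Proposition \ref{noether} with $d=0$ shows that all points of $V(I)$ are classical. Otherwise apply part (1), (2) or (3) of Theorem \ref{excess}, according as $m=1$, $m=2$ or $m\geq3$.
\end{proof}

\section{The Counterexamples}

It remains to prove (a)$\Rightarrow$(c) in Theorem \ref{main}. Call a system of equations a \emph{counterexample} if its zero set is nonempty and has no classical point. A counterexample remains one if we add variables, add zero equations, or apply $\sharp$. By \S\ref{tilting} we may therefore assume that $C$ has characteristic $p$.

If $C$ is not algebraically closed, a monic irreducible polynomial in $O_C[x_1]$ of degree $>1$ is a counterexample. So \emph{from now on $C$ is algebraically closed of characteristic $p$}. We need a counterexample in $R_2$ with two equations when (H2) fails, and one with three equations when $|C^\times|\neq\bbR_{>0}$. We write $x,y$ for the variables of $R_2$.

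\subsection{Countable residue fields}

\begin{proposition}\label{countable}
Suppose that $k$ is countable. Choose monic $h_j\in O_C[x]$ for $j\geq1$ such that each element of $k$ is a root of the reduction of some $h_j$. Set $f_0=\varpi$, $f_1=y$ and
\[f_{j+1}=f_{j-1}-\varpi^{p^{j-1}-1}(h_jf_j)^{1/p^j}.\]
Then $f=\lim f_{2j}$ and $g=\lim f_{2j+1}$ form a counterexample.
\end{proposition}
\begin{proof}
By induction $\|f_j\|\leq1$ and $\|f_{j+1}-f_{j-1}\|\leq|\varpi|^{p^{j-1}-1}$, so the limits exist. Put $u_j=f_j/\varpi^{p^j}$ and $\lambda_j=\varpi^{p^{j+1}-p^{j-1}}$. Then $u_0=1$, and the recursion is equivalent to
\begin{equation}\label{chain}
h_ju_j=(u_{j-1}-\lambda_ju_{j+1})^{p^j}\qquad(j\geq1).
\end{equation}

At a common zero of $f$ and $g$ we have $|f_j|\leq|\varpi|^{p^j-1}$, so $M=\sup_j|u_j|$ satisfies $1\leq M<\infty$. Solving \eqref{chain} for $u_{j-1}$ gives $M\leq\max(|\varpi|M,M^{1/p})$, whence $M=1$. Now \eqref{chain} shows inductively that $|u_j|=|h_j|=1$ for all $j\geq1$. So the residue class of $x$ is not in $k$, and the point is not classical.

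To produce a common zero, let $L$ be the completed residue field of the Gauss point of $\bbB^1$. The $h_j$ are units of $O_L$. Put $v_0=1$ and $v_j=h_j^{-1}v_{j-1}^{p^j}$. Consider the complete metric space of sequences $(u_j)$ in $O_L$ with $u_0=1$ and $u_j\equiv v_j\pmod\varpi$, with the supremum distance. Replacing each $u_j$, $j\geq1$, by $h_j^{-1}(u_{j-1}-\lambda_ju_{j+1})^{p^j}$ preserves this space. It sends sequences at distance $\rho\leq|\varpi|$ to sequences at distance at most $\rho^p$, so it has a fixed point. At the $L$-valued point with $y=\varpi^pu_1$, the recursion gives $f_j=\varpi^{p^j}u_j\to0$. Thus $f=g=0$ there.
\end{proof}

\subsection{A criterion for two equations}
The other two counterexamples come from one general construction. Let $t$ be the coordinate of the Berkovich line $\bbA^1$. A \emph{regular function} on an open set $\Omega\subseteq\bbA^1$ is a $p$-power root of an analytic function on $\Omega$. On a compact set $K\subseteq\Omega$, it is a uniform limit of $p$-power roots of rational functions without poles on $K$. This holds because $K$ lies in an affinoid subset of $\Omega$, in whose ring the rational functions are dense \cite[\S2.2]{FvdP}.

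\begin{proposition}\label{shrink}
For $j\geq0$, let $P_j,Q_j$ be regular functions without common zeros on an open set $\Omega_j\subseteq\bbA^1$, with $(\Omega_0,P_0,Q_0)=(\bbA^1,t,1)$. Put $U_j=\{|P_j|\leq|Q_j|\}\subseteq\Omega_j$. Suppose that for every $j$ we have $U_j\subseteq\Omega_{j+1}$ and
\begin{equation}\label{link}
|Q_{j+1}|<1\quad\text{and}\quad|P_{j+1}-P_j/Q_j|<1\qquad\text{on }U_j.
\end{equation}
Then there are $f,g\in R_2$ such that $V(f,g)$ is nonempty and is mapped into $\bigcap_j\Omega_j$ by $t=x/\varpi^2$.
\end{proposition}
\begin{proof}
We construct $A_j,B_j\in R_2^\circ$, $e_j\in C^\times$ and $\kappa_j\in p^\bbZ$ such that, with
\[Y_j=\{|A_j|\leq|e_j|,\ B_j=0\}\subseteq\bbB^2,\qquad w_j=(A_j/e_j)^{\kappa_j},\]
we have
\begin{equation}\label{hyp}
t(Y_j)\subseteq U_j,\qquad|w_j-P_j(t)/Q_j(t)|<1\quad\text{on }Y_j.
\end{equation}
We start with $(A_0,B_0,e_0,\kappa_0)=(x,y,\varpi^2,1)$. The step from $j$ to $j+1$ will also produce $\theta_j\in C$ with $|\varpi|\leq|\theta_j|<1$, and a real number $0<\beta_j\leq|\varpi|^{j+1}$ no larger than the previous $\beta_i$, such that
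\begin{gather}
t\bigl(\{|A_j|\leq|e_j/\theta_j|,\ |B_j|\leq\beta_j\}\bigr)\subseteq\Omega_{j+1},\label{trap}\\
\|A_{j+1}-A_j\|\leq|e_j/\theta_j|,\quad\|B_{j+1}-B_j\|\leq\beta_j,\quad|e_{j+1}|\leq|\varpi e_j|.\label{small}
\end{gather}
To describe it, drop the index $j$ from $A,B,e,\kappa,Y,w$. Write $u=A/e$, $P=P_{j+1}(t)$ and $Q=Q_{j+1}(t)$. By \eqref{link} and \eqref{hyp}, we have $|P-w|<1$ and $|Q|<1$ on the compact set $Y$. Choose $\ve>0$ with $\max(|P|,|Q|)>\ve$ on $Y$.

\emph{Step 1: approximating $P$ and $Q$.} Let $T$ be the third variable of $R_3$, and identify $Y$ with $V(B,A-eT)\subseteq\bbB^3$. Let $J\subseteq R_3$ be the ideal of functions vanishing on it. By Lemma \ref{quotientnorm}, $R_3/J$ is a perfect Banach ring whose norm is the supremum norm on $Y$. Polynomials in $t$ without zeros on $Y$ are invertible in it. It therefore contains $P-w$ and $Q$, and these lift to elements of $R_3$ of norm $<1$. Approximating the lifts, we get perfect polynomials $\Phi,\Psi$ in $x,y,T$ of norm $<1$ such that on $Y$
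\begin{equation}\label{load}
|u^\kappa+\Phi(x,y,u)-P|<\ve,\qquad|\Psi(x,y,u)-Q|<\ve.
\end{equation}
Let $W\subseteq\bbB^2$ be the open neighborhood of $Y$ where $t\in\Omega_{j+1}$, where $\max(|P|,|Q|)>\ve$, and where \eqref{load} holds. Choose $\theta=\theta_j$ with $|\theta|$ so close to $1$, and $\beta=\beta_j$ so small, that $\Phi(x,y,T/\theta)$ and $\Psi(x,y,T/\theta)$ have norm at most $1$ and
\[\{|A|\leq|e/\theta|,\ |B|\leq\beta\}\subseteq W.\]
This is possible by compactness, and it gives \eqref{trap}.

\emph{Step 2: the new system.} Choose $q$ with $|\theta|^{q-1}\leq\beta$, and put
\[v=B^{1/q}/\theta,\qquad\phi=\Phi(x,y,v),\qquad\psi=\Psi(x,y,v).\]
Then $\|\phi\|,\|\psi\|\leq1$. For $q'$ large, define
\begin{gather*}
A'=A-ev=e(u-v),\qquad e'=\theta^{q'},\qquad\kappa'=\kappa/(qq'),\qquad w'=(A'/e')^{\kappa'},\\
B'=B+\theta^q(\phi-\psi w')^{q/\kappa}=\theta^q(v^\kappa+\phi-\psi w')^{q/\kappa}.
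\end{gather*}
These are the data with index $j+1$. We have $\|A'-A\|\leq|e/\theta|\leq|\varpi|$. Since $(w')^{q/\kappa}=(A')^{1/q'}/\theta$, we also have $\|B'-B\|\leq|\theta|^{q-1}\leq\beta$. Thus $A',B'\in R_2^\circ$, and \eqref{small} holds for large $q'$.

On $Y'=Y_{j+1}$ we have $|w'|\leq1$ and
\begin{equation}\label{newcurve}
v^\kappa+\phi=\psi w'.
\end{equation}
Hence $|v|\leq1$ and $|B|\leq|\theta|^q\leq\beta$. Also $|u-v|\leq|e'/e|\leq1$, so $|u|\leq1$. It follows that $Y'\subseteq W$.

Perfect polynomials are uniformly continuous on the unit polydisc, uniformly over all extensions of $C$. So for $q'$ large, replacing $u$ by $v$ changes $u^\kappa$, $\Phi(x,y,u)$ and $\Psi(x,y,u)$ by less than $\ve$ on $Y'$. Now \eqref{load} and \eqref{newcurve} give
\[|P-Qw'|<\ve<\max(|P|,|Q|)\qquad\text{on }Y'.\]
As $|w'|\leq1$, this forces $|P|\leq|Q|$, and then $|w'-P/Q|<1$. This is \eqref{hyp} for $j+1$.

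\emph{Step 3: the limit.} By \eqref{small}, the limits $f=\lim A_j$ and $g=\lim B_j$ exist, with $\|f-A_j\|\leq|e_j/\theta_j|$ and $\|g-B_j\|\leq\beta_j$. Here we use that $|e_i/\theta_i|\leq|e_j|$ for $i>j$. By \eqref{trap}, $t$ maps $V(f,g)$ into every $\Omega_j$.

Taking $j=0$ gives $f\equiv x$ and $g\equiv y$ modulo $\varpi R_2^\circ$. Suppose that $(f,g)=R_2$, and write $af+bg=\varpi^l$ with $a,b\in R_2^\circ$ and $l\geq0$ minimal. Evaluation at the origin shows that $l>0$. Since $x,y$ is a regular sequence in $R_2^\circ/\varpi$, there is $c\in R_2^\circ$ with $a\equiv cg$ and $b\equiv-cf$ modulo $\varpi$. Replacing $(a,b)$ by $((a-cg)/\varpi,(b+cf)/\varpi)$ lowers $l$, a contradiction. So $V(f,g)\neq\emptyset$.
\end{proof}

\subsection{Nested discs and Cantor sets}

\begin{proposition}\label{discs}
If $C$ is not spherically complete, there is a counterexample with two equations in $R_2$.
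\end{proposition}
\begin{proof}
Take nested discs $D_j=D(a_j,|\rho_j|)$, $j\geq0$, with $\rho_j\in C^\times$, strictly decreasing radii and no common classical point. We may choose $a_j\in D_{j+1}$, and after an affine substitution assume $a_0=0$ and $\rho_0=1$. Then $|a_{j+1}-a_j|<|\rho_j|$. Put
\[P_{j+1}=(t-a_{j+1})/\rho_j,\qquad Q_{j+1}=\rho_{j+1}/\rho_j,\]
with $\Omega_1=\bbA^1$ and $\Omega_{j+1}=\{|t-a_j|<|\rho_{j-1}|\}$ for $j\geq1$. Then $U_j=D_j$ and \eqref{link} holds. Since $\bigcap\Omega_j\subseteq\bigcap D_j$, Proposition \ref{shrink} gives a counterexample.
\end{proof}

\begin{proposition}\label{cantor}
If $|C^\times|$ misses a Cantor subset of $\bbR_{>0}$, there is a counterexample with two equations in $R_2$.
\end{proposition}
\begin{proof}
Let $E\subseteq\bbR$ be a Cantor set disjoint from $\log|C^\times|$. Translating by an element of this group, we may assume $E\subseteq(-\infty,0)$. Let $E^*$ be obtained from $E$ by removing the countably many endpoints of its complementary intervals. It is nonempty, and each of its points is a limit of points of $E^*$ from both sides. We say that a point of $\bbA^1$ lies \emph{over} the number $\log|t|$.

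To a monomial $M=ct^\alpha$, with $c\in C^\times$ and $\alpha\in\bbZ[1/p]$, attach the affine function $\ell(\rho)=\log|c|+\alpha\rho$, so that $\log|M|=\ell(\log|t|)$. These are dense among all affine functions. We give $M$ and $\ell$ matching subscripts. A \emph{valley} is a pair of monomials $(M_-,M_+)$, with negative and positive exponent respectively, such that the interior of
\[I=\{\ell_-\leq0,\ \ell_+\leq0\}\]
contains points of $E^*$ on both sides of the point where $\ell_-=\ell_+$.

We construct the data of Proposition \ref{shrink} with the following property. For $j\geq1$, the set $U_j$ consists of the points over a finite disjoint union of intervals $I$ of valleys, each of length $<2^{-j}$, and over each $I$
\begin{equation}\label{valley}
|P_j/Q_j-M_--M_+|<1.
\end{equation}
We then enlarge these intervals to disjoint open intervals $J\supseteq I$, still of length $<2^{-j}$, and let $\Omega_{j+1}$ be the set of points over them. Each $J$ meets $E$. Hence $\bigcap\Omega_j$ lies over $E$ and has no classical point, as required.

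For $j=1$, choose $e\in E^*$ and let $\ell_0$ be the constant $e$. Take $\ell_1$ of slope in $(0,1)$ whose graph passes slightly above $(e,e)$. Then $I=\{\rho:\ell_1(\rho)\geq\max(\ell_0,\rho)\}$ is a short interval in $(-\infty,0)$ around $e$. After a small perturbation, $\ell_0$ comes from a constant $c$ and $\ell_1$ from a monomial $M_1$, and $(c/M_1,t/M_1)$ is a valley with interval $I$. Put $\Omega_1=\bbA^1$, $P_1=t+c$ and $Q_1=M_1$. Then $U_1$ is the set of points over $I$. Condition \eqref{link} holds on the unit disc $U_0$, since $|c|<1$ and $\ell_1(0)<0$.

For the inductive step we work over one interval $J\supseteq I$ at a time. Choose $e_1<e_2$ in $E^*$, interior to $I$ and on opposite sides of the point where $\ell_-=\ell_+$. Let $\ell_0$ be the affine function agreeing with $\ell_-$ at $e_1$ and with $\ell_+$ at $e_2$. The convex function
\[\nu=\max(\ell_-,\ell_0,\ell_+)\]
has two corners, at $e_1$ and $e_2$. For $i=1,2$, let the graph of $\ell_i$ pass slightly above the $i$-th corner, with slope strictly between the two adjacent slopes. The sets $I_i=\{\ell_i\geq\nu\}$ are then disjoint intervals of length $<2^{-j-1}$ in the interior of $I$. The interior of $I_i$ contains points of $E^*$ on both sides of the $i$-th corner. These properties survive small perturbations of $\ell_0,\ell_1,\ell_2$, which move the corners only slightly. So we may assume that the three functions come from monomials. Over $J$, put
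\[P_{j+1}=M_-+M_0+M_+,\qquad Q_{j+1}=M_1+M_2.\]

At both endpoints of $I$ we have $\ell_0,\ell_1,\ell_2<\nu=0$. So $M_0,M_1,M_2$ have absolute value $<1$ over $I$, and \eqref{valley} gives \eqref{link}.

Away from the corners $\log|P_{j+1}|=\nu$. Hence $|P_{j+1}|>|Q_{j+1}|$ over $J\setminus(I_1\cup I_2)$. On $I_1$ we have $\ell_2,\ell_+<\nu\leq\ell_1$. So over $I_1$ we get $|P_{j+1}|\leq|Q_{j+1}|=|M_1|\neq0$ and
\[|P_{j+1}/Q_{j+1}-M_-/M_1-M_0/M_1|<1.\]
The pair $(M_-/M_1,M_0/M_1)$ is a valley with interval $I_1$. The same argument applies to $I_2$ and $(M_0/M_2,M_+/M_2)$. In particular $P_{j+1}$ and $Q_{j+1}$ have no common zero, and the induction is complete.
\end{proof}

\subsection{Three equations}

\begin{proposition}\label{kronecker}
For every ideal $I\subseteq R_n$, the set $V(I)$ is the zero set of $n+1$ elements of $R_n$.
\end{proposition}
\begin{proof}
We may assume that $I$ is closed. The complement of $V(I)$ is a countable union of compact sets $K=\{|u|\geq\delta\}$ with $u\in I$ and $\delta>0$. For each $K$, the tuples $F\in I^{\oplus(n+1)}$ without a common zero on $K$ form an open set. By Baire's theorem it suffices to show that this set is dense.

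Given $F$ and $\ve\in|C^\times|$, consider $F/u\colon K\to\bbA^{n+1}$. Its image is compact. It misses the Gauss point of $\bbB^{n+1}(\ve)$, since $\trdeg(k(z)/k)\leq n$ for $z\in K$. It therefore misses some classical point $c\in\bbB^{n+1}(\ve)$. Then $F-uc$ has no zero on $K$, and is within $\ve\|u\|$ of $F$.
\end{proof}

Gleason shows that if $|C^\times|\neq\bbR_{>0}$, then $R_2$ has a maximal ideal without a classical zero \cite[Theorem 1.6]{Gle}. For completeness we give a short variant of his lacunary construction.

\begin{lemma}\label{typeIII}
If $r\in(0,1)\setminus|C^\times|$, there is a continuous surjection $R_2\to L=C(\eta_{0,r})$ sending $x$ to $x$.
\end{lemma}
\begin{proof}
The field $L$ consists of the series $\sum_{\alpha\in\bbZ[1/p]}c_\alpha x^\alpha$ with $|c_\alpha|r^\alpha\to0$, with norm $\max|c_\alpha|r^\alpha$. Indeed, these form a field, since each nonzero one has a unique dominant term. Choose one monomial of each exponent with absolute value in $(|\varpi|,1]$, and list them as $w_1,w_2,\dots$.

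We define $s_j=x^{-l_j}(\varpi w_j)^{q_j}$ recursively. First choose an integer $l_j\geq0$ such that $H_j=x^{l_j}(y-\sum_{i<j}s_i)$ is a perfect polynomial. Then choose $q_j$ so large that $\|H_j^{1/q_j}\|\leq2$, that $|s_j|\leq|\varpi|^j$, and that $|s_j|\leq|\varpi|^{3q_i}$ for all $i<j$.

Send $y$ to $\sum_js_j$. The image of $H_j^{1/q_j}$ is then within $|\varpi|^3$ of $\varpi w_j$. Every $v\in\varpi^2O_L$ has the form $\sum c_j\varpi w_j$ with $c_j\in O_C$ tending to $0$. So $v$ is congruent modulo $\varpi^3$ to the image of an element of norm at most $2$. Successive approximation gives surjectivity.
\end{proof}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(c)} in Theorem \ref{main}]
We have seen that (H1) is always necessary. If (H1) holds and (H2) fails, one of Propositions \ref{countable}, \ref{discs} and \ref{cantor} gives a counterexample with two equations in $R_2$. If (H2) holds and (H3) fails, the kernel of the map in Lemma \ref{typeIII} has a single zero, which is not classical. By Proposition \ref{kronecker} this point is the zero set of three equations.
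\end{proof}

\begin{remark}
For $n\geq2$, the number $n+1$ in Proposition \ref{kronecker} cannot be lowered in general. The point of Lemma \ref{typeIII}, viewed in $\bbB^2\times\{0\}\subseteq\bbB^n$, is not the zero set of $n$ functions, by Lemma \ref{mean}. The dimension bounds in Theorem \ref{excess} are also optimal. Our counterexamples in $\bbB^2$ have dimension at most $1$, which is $n-m+1$ for two equations and $n-m+2$ for three.
\end{remark}

\end{document}
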